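\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\pline}{{{\mathbb P}^1}}
\newcommand{\proj}{{{\mathbb P}^2}}
\newcommand{\pp}{\pline\times\pline}
\newcommand{\ball}{{\mathbf B_{\mathbf 2}}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\SU}{{\rm SU}}
\begin{document}
\title{Ball-Quotient Orbifolds from Iterated Fourth Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Uluda\u{g}'s theorem that $\proj$ carries infinitely
many orbifold structures uniformized by the complex 2-ball with arithmetic
lattices. A classical uniformization of $\proj={\rm Sym}^2\,\pline$ is an
unordered pair of functions on the ball. Fourth roots of these two functions can
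be extracted indefinitely, and every new pair is again a uniformization.
\end{abstract}
\maketitle

\section{Introduction}
The quotient of the complex 2-ball $\ball$ by a lattice with torsion can be a
very simple surface. Rational examples come from the hypergeometric integrals of
Picard~\cite{picard}, Terada~\cite{terada} and Deligne--Mostow~\cite{dm}, and
from the line arrangements of Hirzebruch~\cite{hirzebruch}. In a few of them the
quotient, completed by its cusps, is $\proj$ itself. The main result of
\cite{uludag} says that this happens infinitely often.

\begin{theorem}[Uluda\u{g}]\label{main}
There are pairwise non-isomorphic orbifolds $\co_0,\co_1,\co_2,\dots$ on $\proj$,
each of which is uniformized by $\ball$ with an arithmetic lattice in $\SU(1,2)$.
\end{theorem}

As in \cite{uludag}, finitely many points of $\proj$ are cusps. For comparison,
Tan~\cite{tan} has shown that there are only two examples without cusps whose
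locus consists of smooth, pairwise transversal curves.

The proof in \cite{uludag} starts from the Apollonius orbifold: a conic and three
tangent lines, all of weight 4. Its uniformization and arithmeticity are taken
from \cite{kns} and the work of Holzapfel (see \cite{holzapfel}, \cite{hv}). It is
then lifted along a sequence of bicyclic coverings of $\proj$. The weighted
curves are followed through these coverings, first to find a recurring complete
quadrilateral which supplies the next branch triangle, and then to show that the
degree of the locus grows.

We keep this starting point and the idea of passing to coverings, but we work with
functions on the ball instead of curves in the plane. The infinite series then
comes from one observation: \textit{if a function takes the values $0,1,\infty$ with
multiplicities divisible by $4$, then so does its fourth root, after a M\"obius
transformation.} No configuration of curves has to be followed, and no singularity
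or Chern number has to be computed. The orbifolds are told apart by their number
of cusps.

The argument consists of Lemma~\ref{factor} and Section~\ref{coverings}. Its only
input is the classical uniformization of the Apollonius orbifold
(Theorem~\ref{apollonius}), which \cite{uludag} also needs. In
Section~\ref{periods} we prove that as well, by the usual method of periods, so that
nothing depends on K\"ahler--Einstein metrics or on the classification of Picard
modular surfaces.

Some ingredients are borrowed. The double covering $\pp\to\proj$ and products of
coverings of $\pline$ are used in \cite{uludag}, mainly to produce quotients of the
bidisc. Symmetric squares of rational maps are familiar in complex dynamics from the
work of Ueda~\cite{ueda}. Related constructions of ball quotients by pull-back are
in \cite{kasparian} for isogenies and in \cite{stover} for products of curves.

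\section{Orbifolds}
Let $S\subset\proj$ be a finite set and $\Gamma\subset\PU(1,2)={\rm Aut}(\ball)$ a
lattice. A holomorphic map $\pi:\ball\to\proj$ is a \textit{uniformization with
group $\Gamma$ and cusps $S$} if it induces an isomorphism
$\ball/\Gamma\simeq\proj\setminus S$. The orbifold uniformized by $\pi$ is the pair
$(\proj,\beta)$, where $\beta(\pi(q))$ is the order of the stabilizer $\Gamma_q$ and
$\beta=\infty$ on $S$. An isomorphism of orbifolds preserves $\beta$, hence the
number of cusps.

\medskip\noindent\textbf{Conventions.}
The lattice in $\SU(1,2)$ belonging to $\pi$ is the inverse image of $\Gamma$, and we
call $\Gamma$ arithmetic if this lattice is. Subgroups of finite index in an
arithmetic lattice are arithmetic lattices. The degree of a finite map is its
number of sheets.

\begin{lemma}\label{factor}
Let $\pi$ be a uniformization with group $\Gamma$ and cusps $S$. Suppose that
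$\pi=F\circ\pi'$, where $\pi':\ball\to\proj$ is holomorphic and $F:\proj\to\proj$ is
a finite holomorphic map of degree $N$. Then $\pi'$ is a uniformization with cusps
$F^{-1}(S)$, whose group is a subgroup of index $N$ in $\Gamma$.
\end{lemma}
\begin{proof}
Let $Y\subset\proj\setminus S$ be the complement of the branch loci of $\pi$ and $F$.
Then $\pi^{-1}(Y)$ and $F^{-1}(Y)$ are unbranched coverings of $Y$. They are connected,
since a proper analytic subset does not disconnect a complex manifold. The first is
Galois with group $\Gamma$, so $\pi'$ identifies the second with
$\pi^{-1}(Y)/\Gamma'$ for a subgroup $\Gamma'$ of index $N$. By continuity $\pi'$ is
$\Gamma'$-invariant on $\ball$. The induced map
$\ball/\Gamma'\to\proj\setminus F^{-1}(S)$ is finite, because its composition with
$F$ is the finite map $\ball/\Gamma'\to\ball/\Gamma$. It has degree one and a smooth
target, so it is an isomorphism.
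\end{proof}

\section{The Apollonius orbifold}
We regard $\proj$ as the quotient of $\pp$ by the exchange of the factors. Its
points are the unordered pairs $\{a,b\}$ with $a,b\in\pline$, the homogeneous
coordinates being the coefficients of a binary quadratic form with roots $a,b$. The
pairs $\{a,a\}$ form a conic $Q$, and the pairs containing a given point $c$ form a
tangent line $T_c$ of $Q$. Put
$$
S_0:=\bigl\{\{0,0\},\{1,1\},\{\infty,\infty\}\bigr\}\subset\proj .
$$

\medskip\noindent\textbf{Definition.}
A non-constant holomorphic map $u:\ball\to\pline$ is \textit{admissible} if the three
divisors $u^*(0)$, $u^*(1)$, $u^*(\infty)$ are divisible by 4.

\begin{theorem}[Picard, Terada, Deligne--Mostow]\label{apollonius}
There are admissible maps $x_0,y_0$ such that $\{x_0,y_0\}:\ball\to\proj$ is a
uniformization with cusps $S_0$ and with an arithmetic group $\Gamma_0$.
\end{theorem}

This is the case $\mu=(\frac12,\frac12,\frac12,\frac14,\frac14)$ of \cite{dm},
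divided by the exchange of the last two points; see also \cite{matsumoto} and
\cite{holzapfel}. The orbifold in question is
$\co_0=(\proj,4Q+4T_0+4T_1+4T_\infty)$. A proof is given in Section~\ref{periods}.

\section{Coverings of the Apollonius orbifold}\label{coverings}
The M\"obius transformation $M(t):=(1+it)/(1-it)$ sends $0,1,\infty,-1$ to
$1,i,-1,-i$ respectively. Put $g(t):=M(t)^4$.

\begin{lemma}\label{root}
If $u$ is admissible, then $u=g\circ u'$ with $u'$ admissible.
\end{lemma}
\begin{proof}
Near each point, $u$ or $1/u$ is the fourth power of a holomorphic function. As
$\ball$ is simply connected, $u=v^4$ for a holomorphic map $v:\ball\to\pline$. In the sum
$$
u^*(1)=v^*(1)+v^*(i)+v^*(-1)+v^*(-i)
$$
the four terms have disjoint supports, so each is divisible by 4. Hence
$u':=M^{-1}\circ v$ is admissible.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{main}.}
The map $g\times g$ descends to a finite holomorphic map of degree 16,
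$$
F:\{a,b\}\in\proj\longmapsto\{g(a),g(b)\}\in\proj .
$$
Starting from $x_0,y_0$, Lemma~\ref{root} gives admissible maps $x_n,y_n$ with
$x_n=g\circ x_{n+1}$ and $y_n=g\circ y_{n+1}$. The maps
$\pi_n:=\{x_n,y_n\}:\ball\to\proj$ satisfy $\pi_n=F\circ\pi_{n+1}$. By
Lemma~\ref{factor} and induction, $\pi_n$ uniformizes an orbifold $\co_n$ on $\proj$
with cusps $S_n:=F^{-n}(S_0)$. Its group has index $16^n$ in $\Gamma_0$, and is
therefore arithmetic.

Since $g$ sends $0,1,\infty,-1$ to $1$, the set $S_1$ contains $S_0$ and the further
point $\{-1,-1\}$. Taking inverse images under the surjection $F^n$ gives
$S_n\subsetneq S_{n+1}$. Thus the number of cusps increases strictly with $n$, and no
two of the $\co_n$ are isomorphic. \hfill\qed

\section{Periods}\label{periods}
This section contains a proof of Theorem~\ref{apollonius}. The plan is the classical
one (see \cite{dm}, \cite{looijenga}), specialized to the case at hand. We use the
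following standard fact about developing maps (\cite[\S13.3]{thurston}, see also
\cite{mm}): \textit{if a connected orbifold is locally modelled on
$(\ball,\PU(1,2))$ and is complete for the induced metric, then its developing map
identifies it with the quotient of $\ball$ by the holonomy group.}

Let $X:=\pp\setminus\{(0,0),(1,1),(\infty,\infty)\}$, with coordinates $(x,y)$. Let
$D\subset X$ consist of the six curves $x=c$, $y=c$ $(c=0,1,\infty)$ with weight 4 and
the diagonal with weight 2. The only singularities of $D$ are nodes. So $X$ is an
orbifold, whose charts are obtained by putting $z=s^b$ for each local branch $z=0$ of
weight $b$. Put $U:=X\setminus D$.

\subsection{The period map}
For $(x,y)\in U$ let $C$ be the compact Riemann surface of
$$
w^4=t^2(t-1)^2(t-x)(t-y),
$$
and let $\rho(t,w):=(t,-iw)$. The genus of $C$ is 3, and a basis of holomorphic forms is
$$
\omega:=\frac{dt}{w},\qquad \frac{t(t-1)\,dt}{w^3},\qquad \frac{t^2(t-1)\,dt}{w^3}.
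$$
These are multiplied by $i,-i,-i$ under $\rho^*$. Hence $\rho^2$ acts as $-1$ on
$H_1(C,\Q)$, and on the $i$-eigenspace $V\subset H^1(C,\C)$ the hermitian form
$h(\eta,\eta'):=i\int_C\eta\wedge\overline{\eta'}$ has signature $(1,2)$. It takes
values in $\Z[i]$ on the lattice $L:=V\cap H^1(C,\Z[i])$. We identify $\ball$ with the
set of positive lines in $V$ at a base point of $U$. Transporting the class of
$\omega$ to this base point gives a multivalued holomorphic map $\Omega:U\to V$. One
has $[\Omega]\in\ball$, and the monodromy lies in ${\rm U}(L,h)$.

\begin{lemma}\label{local}
In every orbifold chart of $X$, the map $[\Omega]$ extends to a local biholomorphism
into $\ball$.
\end{lemma}
\begin{proof}
At a smooth point of $D$ exactly two of the five points $0,1,\infty,x,y$ collide.
Separate them from the other three by a circle. Join them by a segment $\delta_0$ in
one of the resulting discs, and join the other three by consecutive arcs
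$\delta_1,\delta_2$ in the other disc. Lift the arcs to $C$. Since $\rho^2$ fixes their
end points, $\gamma_j:=\frac12(\delta_j-\rho^2\delta_j)$ is a cycle, and
$\int_{\gamma_j}\omega=\int_{\delta_j}\omega$.

The $\gamma_j$ and $\rho\gamma_j$ span $H_1(C,\Q)$. Indeed, the inverse image of the
circle has at most two components, so $\rho^2$ acts trivially on its $H_0$, and the
Mayer--Vietoris boundary map vanishes on $H_1(C,\Q)$. Thus every class is represented
by a cycle $\gamma$ lying over the arcs, and $\gamma$ is homologous to
$\frac12(\gamma-\rho^2\gamma)$. So the $\gamma_j$ define linear coordinates on $V$.

Let $(z,r)$ be local coordinates on $X$ with $D=\{z=0\}$, of weight $b$. If this branch
is not at infinity, then
\begin{equation}\label{form}
\Omega=(z^{1/b}f_0,\,f_1,\,f_2),\qquad f_j\ \mbox{holomorphic},\quad f_0(0,r)\neq0 .
\end{equation}
For $f_1,f_2$ this holds because $\delta_1,\delta_2$ avoid the colliding points. For
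$f_0$, parametrize $\delta_0$ linearly by $[0,1]$. This brings out the factor
$z^{1-1/2-1/4}$, or $z^{1-1/4-1/4}$ on the diagonal, and what remains at $z=0$ is a
non-zero multiple of a beta integral. Along $x=\infty$ or $y=\infty$ the same
computation in the variable $1/t$ gives (\ref{form}) for $z^{-1/4}\Omega$. The
determinant of the vector (\ref{form}) and its derivatives in $z$ and $r$ is
$z^{1/b-1}J$, where $J$ is holomorphic and
\begin{equation}\label{jac}
J|_{z=0}=-b^{-1}f_0\,(f_1\partial_rf_2-f_2\partial_rf_1).
\end{equation}

Now consider
$$
\Phi:=\det(\Omega,\partial_x\Omega,\partial_y\Omega)^4\,
\bigl[x(x-1)y(y-1)\bigr]^3(x-y)^2 .
$$
This function is single-valued on $U$, since the determinants of the monodromy are units
of $\Z[i]$. Near a smooth point of $D$ it is a unit times $J^4$. (Along $x=\infty$, with
$z=1/x$, the determinant is a unit times $z^2J$, and the other factors have a pole of
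order 8.) So $\Phi$ is holomorphic on $\pp$ outside a finite set, hence constant. On the
diagonal, $f_1$ and $f_2$ are constant multiples of two basic periods of
$dt/\sqrt{t(t-1)(t-x)}$. The ratio of these periods is not constant, so $\Phi\neq0$ by
(\ref{jac}).

Therefore $[\Omega]$ is a local biholomorphism to ${\mathbb P}(V)$ on $U$, and $J$ has no
zeros. In the chart $z=s^b$ the vector (\ref{form}) is holomorphic, and the determinant
with respect to $(s,r)$ is $bJ$. So $[\Omega]$ is a local biholomorphism there too. At a
node of $D$ the two local monodromies commute and have order 4. Hence $\Omega$ (or
$z^{-1/4}\Omega$, at infinity) is holomorphic with non-vanishing determinant on the chart
minus its origin, and by Hartogs' theorem on the whole chart. Finally, the image of a
chart is open and lies in the closure of $\ball$, so it lies in $\ball$.
\end{proof}

\subsection{The cusps}
By Lemma~\ref{local} the orbifold $X$ is locally modelled on $\ball$, and so it inherits
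a metric.

\begin{lemma}\label{complete}
This metric is complete and has finite volume.
\end{lemma}
\begin{proof}
If it is not complete, some path of finite length, which we may take in $U$, tends to one
of the three deleted points. The M\"obius transformations permuting $0,1,\infty$ lift to
isomorphisms between the pairs $(C,\rho)$, so we may assume that this point is $(0,0)$.
Near it, the circle $|t|=1/2$ lifts to four disjoint loops in $C$. Let $\alpha$ be one of
them and put $\ell(\eta):=\int_\alpha\eta$ for $\eta\in V$. Along the path,
$|\ell(\Omega)|\to2\pi$ by the residue theorem.

We have $\ell=h(\cdot,\nu)$, where $\nu\in V\setminus\{0\}$ is a linear combination of the
Poincar\'e duals of $\alpha$ and $\rho\alpha$. As these loops are disjoint, $h(\nu,\nu)=0$.
The orthogonal complement of a positive vector is negative definite, so $\ell$ has no zero
on $\ball$, and $h(\eta,\eta)/|\ell(\eta)|^2$ is a continuous function on $\ball$. The image
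of our path under $[\Omega]$ has finite length, so it stays in a compact subset of $\ball$.
Hence
$$
h(\Omega,\Omega)=8\int_\C\frac{d\,{\rm area}(t)}{|t|\,|t-1|\,|t-x|^{1/2}\,|t-y|^{1/2}}
$$
is bounded along the path. This contradicts Fatou's lemma, as $|t|^{-2}$ is not integrable
at $0$.

After blowing up the three deleted points, $U$ is the complement of a normal crossing
divisor in a compact surface. Every point of this surface is the centre of a coordinate
bidisc $\Delta^2$ with $(\Delta^*)^2\subset U$. By the Schwarz lemma, applied to $[\Omega]$
on the universal covering of $(\Delta^*)^2$, our volume form is at most a constant times the
Poincar\'e volume form of $(\Delta^*)^2$. The latter is integrable near the centre, so the
total volume is finite by compactness.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{apollonius}.}
By Lemmas~\ref{local} and~\ref{complete}, the inverse of $[\Omega]$ is a holomorphic map
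$(x_0,y_0):\ball\to X$ which identifies the orbifold $X$ with $\ball/\Lambda$, where
$\Lambda\subset\PU(L,h)$ is the projective monodromy group. Locally this map is an orbifold
chart, so $x_0$ and $y_0$ are admissible. The points $(x,y)$ and $(y,x)$ give the same triple
$(C,\rho,\omega)$. Transport along a path between them therefore defines an element of
$\PU(L,h)$ which exchanges $x_0$ and $y_0$. Together with $\Lambda$ it generates a group
$\Gamma_0$ such that $\{x_0,y_0\}$ induces $\ball/\Gamma_0\simeq\proj\setminus S_0$. This
group has finite covolume by Lemma~\ref{complete}. So it has finite index in the discrete
group $\PU(L,h)$, and is an arithmetic lattice. \hfill\qed

\section{Final remarks}
(1) The locus of $\co_n$ was not needed, but it is easy to write down. Let $G$ be the $n$th
iterate of $g$, with $n\geq1$, and let $e_p$ be its local degree at $p$. Let $R_n$ be the
closure of the set of pairs $\{a,b\}$ with $a\neq b$ and $G(a)=G(b)$, a curve of degree
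$4^n-1$. Then $(F^n)^*Q=Q+2R_n$ and $(F^n)^*T_c=\sum_{G(p)=c}e_pT_p$. Here $e_p\in\{1,4\}$,
and $e_p=4$ over $0$ and $\infty$. Dividing the weights of $\co_0$ by these multiplicities
gives
$$
\co_n=\Bigl(\proj,\ 4Q+2R_n+\sum_{G(p)=1,\ e_p=1}4T_p\Bigr).
$$

(2) Let $G$ be any non-constant rational map whose critical values lie in $\{0,1,\infty\}$
and whose local degrees divide 4. Admissible maps lift through $G$ locally, and hence
globally because $\ball$ is simply connected. By Lemma~\ref{factor}, every such $G$ yields a
ball-quotient orbifold on $\proj$ whose group has index $(\deg G)^2$ in $\Gamma_0$.

\end{document}
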